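\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bd}{\mathbf d}
\newcommand{\bq}{\mathbf q}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
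\title{Ensemble Control of Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one interior control, acting on an arbitrary open set during a fixed time, can steer a continuum of wave equations uniformly close to any continuous family of targets. When the density is affine in the parameter, we give an explicit control time, which is optimal for monotone families. In particular, all the speeds of an interval can be controlled together in the time needed for the slowest one alone. In large time, the density may be any analytic function of the parameter, provided it is affine and nonconstant in the parameter on one ball of the control region. A counterexample shows that this local condition cannot be dropped. For constant speeds and large time, we prove that the cost of an accuracy $\eps$ has a logarithm of exact order $\eps^{-1}\log(1/\eps)$.
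\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
Let $\Omega$ be a bounded connected open subset of $\R^d$, $d\geq1$, with smooth boundary, and let $\omega\subset\Omega$ be open and nonempty. Put $I=[-1,1]$. We are given densities $\rho_\theta(x)>0$, for $x\in\overline\Omega$ and $\theta\in I$, which are smooth in $x$ and analytic in $\theta$. By this we mean that $\rho$ extends to a smooth function on $\overline\Omega\times\mathcal O$, holomorphic in $\theta$, where $\mathcal O$ is a complex neighbourhood of $I$. We study the family of wave equations
\begin{equation}\label{eq:system}
\left\{
\begin{array}{l}
\rho_\theta\,\p_t^2u_\theta-\Delta u_\theta=b(\theta)f\,\mathbf 1_\omega\quad\text{in }(0,T)\times\Omega,\\
u_\theta=0\quad\text{on }(0,T)\times\p\Omega,\\
(u_\theta,\p_tu_\theta)|_{t=0}=U^0(\theta),
\end{array}
\right.\qquad\theta\in I.
\end{equation}
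The gain $b$ is real, continuous and nowhere zero. The control $f$ is not allowed to depend on $\theta$. One may think of $\theta$ as an unknown parameter of a single medium, or as a label for infinitely many media driven by one source. The state space is $\cH=H^1_0(\Omega)\times L^2(\Omega)$. Functions are complex valued; for real data one keeps the real part of the control.

\begin{defi}[Ensemble controllability]
The system \eqref{eq:system} is \emph{uniformly ensemble controllable} in time $T$ if, for all $U^0,U^1\in C(I;\cH)$ and $\eps>0$, some $f\in L^2((0,T)\times\omega)$ achieves
\[
\sup_{\theta\in I}\big\|(u_\theta,\p_tu_\theta)|_{t=T}-U^1(\theta)\big\|_{\cH}\leq\eps .
\]
\end{defi}

The time $T$ has to be independent of the data and of $\eps$. One cannot ask for $\eps=0$, see Remark \ref{rem:exact}. The dual question is whether a superposition of waves travelling in different media can vanish on the control region.

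\begin{defi}
A \emph{wave ensemble} $(\mu,v)$ consists of a Borel probability measure $\mu$ on $I$ and functions $v_\theta\in C^\infty(\R\times\overline\Omega)$, Borel in $\theta$, such that
\begin{equation}\label{eq:adjoint}
\rho_\theta\,\p_t^2v_\theta-\Delta v_\theta=0,\qquad v_\theta|_{\R\times\p\Omega}=0,
\end{equation}
and every $\p_{t,x}^\alpha v_\theta(t,x)$, $|\alpha|\geq0$, is bounded uniformly in $(\theta,t,x)$. Its \emph{mean} is $\int_Iv_\theta\,d\mu$. It is \emph{trivial} if $v_\theta=0$ for $\mu$-almost every $\theta$.
\end{defi}

\begin{prop}\label{prop:duality}
Let $0<2\tau<T$. Assume that every wave ensemble whose mean vanishes on $(-\tau,\tau)\times\omega$ is trivial. Then \eqref{eq:system} is uniformly ensemble controllable in time $T$.
\end{prop}
\begin{proof}
The final state is continuous in $\theta$, by the energy estimate and the density of smooth data. After subtracting the free solution and dividing by $b$, we may take $U^0=0$ and $b=1$. By the Hahn--Banach theorem, it suffices to show that a continuous linear form on $C(I;\cH)$ which vanishes on all the final states is zero. By the Riesz and Radon--Nikodym theorems for vector measures, such a form can be written
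\[
Y\mapsto\int_I\langle h(\theta),Y(\theta)\rangle\,d\mu(\theta),
\]
where $\mu$ is a probability measure and $h=(h^0,h^1):I\to H^{-1}\times L^2$ is bounded and Borel. Let $z_\theta$ solve \eqref{eq:adjoint} with $\rho_\theta z_\theta(T)=h^1(\theta)$ and $\rho_\theta\p_tz_\theta(T)=-h^0(\theta)$. It is bounded in $L^2(\Omega)$, uniformly in $(\theta,t)\in I\times\R$, and
\begin{equation}\label{eq:green}
\big\langle h(\theta),(u_\theta,\p_tu_\theta)|_{t=T}\big\rangle=\int_0^T\!\!\int_\omega fz_\theta\,dx\,dt .
\end{equation}
Hence $\int z_\theta\,d\mu=0$ on $(0,T)\times\omega$. Let $v_\theta$ be the convolution in time of $z_\theta(\cdot+T/2)$ with a mollifier of small support. By elliptic regularity, $(\mu,v)$ is a wave ensemble. Its mean vanishes on $(-\tau,\tau)\times\omega$, so it is trivial. Using a sequence of mollifiers, we get $h=0$ $\mu$-almost everywhere.
\end{proof}

Several lines of work deal with controls which do not depend on a parameter.
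\begin{itemize}
\item For one wave equation, approximate controllability holds as soon as $T$ exceeds twice the largest distance to $\omega$, and fails below this value. This comes from the uniqueness theorem of Tataru \cite{Tat}, extended by H\"ormander \cite{Hor} and Robbiano and Zuily \cite{RZ}. Laurent and L\'eautaud \cite{LL} proved that an accuracy $\eps$ costs at most $e^{C/\eps}$ for data with one more derivative.

\item Simultaneous control of finitely many equations is studied by Lions \cite{Lions}, and by Tucsnak and Weiss \cite{TW} in an abstract setting. Tebou \cite{Teb} considered waves with distinct constant speeds. The closest result to ours is due to Niu \cite{Niu}. He controls exactly finitely many waves whose metrics are strictly ordered in $\omega$, under the geometric control condition and a uniqueness assumption on eigenfunctions. His proof uses the separation of the characteristic manifolds, which is lost when the speeds fill an interval.

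\item For parameter dependent waves, most of the work concerns the weaker goal of controlling the average of the states, introduced by Zuazua \cite{Zua}. Lazar and Zuazua \cite{LaZ} treat finitely many equations, and Lazar \cite{Laz} studies the stability of such estimates under additive perturbations. Loh\'eac and Zuazua \cite{LoZ} allow averaging measures close to a Dirac mass. Abdelli and Castro \cite{AC} study numerically the averaged boundary control for an interval of speeds, and mention approximate control over the whole range of parameters as another possible goal.

\item Ensemble controllability is well developed for ordinary differential equations; see Li and Khaneja \cite{LK}, Helmke and Sch\"onlein \cite{HS}, Dirr and Sch\"onlein \cite{DS}, and the survey of Lazar and Loh\'eac \cite{LaL}. Danhane and Loh\'eac \cite{DL} consider parabolic equations. For linear autonomous systems of these two kinds, the adjoint states are analytic in time. Vanishing on a time interval then implies vanishing at all later times, which is false for waves.
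\end{itemize}
To our knowledge, it was not known whether a continuum of wave equations can be uniformly ensemble controllable by a localized control in finite time, even for $\p_t^2-c^2\Delta$ with $c$ in an interval. We answer this question positively, with no geometric condition on $\omega$.

\subsection{Plan of the paper}
Section \ref{sec:main} contains the statements. In Section \ref{sec:prelim} we study the moments of a wave ensemble. Section \ref{sec:affine} treats affine families and the minimal time. Section \ref{sec:analytic} treats analytic families and ends with a counterexample. The cost of the control for constant speeds is computed in Section \ref{sec:cost}. Appendix \ref{app} proves the Carleman estimate used in Section \ref{sec:analytic}.

\subsection{Ideas of the proof}
We work with the moments $\int\theta^kv_\theta\,d\mu$, as is done for finite dimensional ensembles in \cite{ZA}. If the mean vanishes on $(-\tau,\tau)\times\omega$, the equation shows that the $k$-th moment is a polynomial in $t$ of degree less than $2k$ there. If $\tau$ were infinite, these polynomials would be bounded, hence constant, and the result would follow. The main task is therefore to enlarge $\tau$.

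By Bernstein's inequality, the weighted sequence of Chebyshev moments extends holomorphically to an ellipse with foci $\pm\tau$. This ellipse contains real times beyond $\tau$. Once such an extension is available over the whole of $\Omega$, a uniqueness lemma identifies it with the true moments, and we can iterate.

We pass from $\omega$ to $\Omega$ in two ways. For affine families, we view each $v_\theta$ as an oblique plane wave for one operator with one more variable, and we apply the Tataru--H\"ormander--Robbiano--Zuily theorem. Adding a variable to absorb a continuous parameter goes back at least to Dyson \cite{Dys}, who did so for the mass of Klein--Gordon fields. For analytic families, we propagate the radius of convergence in time. This uses a Carleman estimate whose potential is an almost normal operator.

\section{Main results}\label{sec:main}
Put $\overline\rho(x)=\max_{\theta\in I}\rho_\theta(x)$. Let $\dist$ be the distance given by the metric $\overline\rho\,dx^2$ and paths in $\Omega$, and set
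\[
\cL=\sup_{x\in\Omega}\dist(x,\omega).
\]

\begin{thm}\label{thm:affine}
Assume that:
\begin{enumerate}
\item $\rho_\theta=\rho_0+\theta\sigma$ in $\overline\Omega$, with $\sigma\in C^\infty(\overline\Omega)$,
\item $\sigma$ has no zero in $\omega$.
\end{enumerate}
Then \eqref{eq:system} is uniformly ensemble controllable in every time $T>2\cL$. If moreover $\sigma\geq0$ in $\Omega$ or $\sigma\leq0$ in $\Omega$, it is not uniformly ensemble controllable in any time $T<2\cL$.
\end{thm}

\begin{rem}
For a monotone family, the whole continuum thus needs no more time than its slowest member. We do not know the minimal time when $\sigma$ changes sign.
\end{rem}

If we allow a larger time, the affine structure is needed only near one point.

\begin{thm}\label{thm:analytic}
Assume that there is a ball $B\subset\omega$ such that:
\begin{enumerate}
\item $\rho_\theta=\rho_0+\theta\sigma$ in $B$,
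\item $\sigma$ has no zero in $B$.
\end{enumerate}
Then there is $T_0>0$ such that \eqref{eq:system} is uniformly ensemble controllable in every time $T>T_0$.
\end{thm}

\begin{rem}\label{rem:reparam}
After an analytic change of parameter, Theorem \ref{thm:analytic} applies to every family which is homogeneous in $B$, that is $\rho_\theta(x)=g(\theta)$ for $x\in B$, provided $g'\neq0$ on $I$. Outside $B$ the analytic family is arbitrary. On the other hand, the assumptions cannot be replaced by $\p_\theta\rho>0$ on $\overline\Omega\times I$; see Proposition \ref{prop:counter}.
\end{rem}

We now turn to constant coefficients. For $0<c_-<c_+$, consider
\begin{equation}\label{eq:speed}
\p_t^2u_c-c^2\Delta u_c=f\,\mathbf 1_\omega,\qquad u_c|_{\p\Omega}=0,\qquad c\in J=[c_-,c_+].
\end{equation}
This is \eqref{eq:system} with $\rho_\theta=b(\theta)=c^{-2}$, where $\theta$ is an affine function of $c^{-2}$. Theorem \ref{thm:affine} gives the following.

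\begin{coro}
Let $\cL_0=\sup_{x\in\Omega}\dist_0(x,\omega)$, where $\dist_0$ is the Euclidean path distance in $\Omega$. The system \eqref{eq:speed} is uniformly ensemble controllable if $T>2\cL_0/c_-$, and it is not if $T<2\cL_0/c_-$.
\end{coro}

To measure the cost, let $\mathcal Y$ be the set of maps $Y:J\to\cH$ which are $1$-Lipschitz and take their values in the unit ball of $(H^2\cap H^1_0)\times H^1_0$. For \eqref{eq:speed} with zero initial data, define
\[
\mathcal C_T(\eps)=\sup_{Y\in\mathcal Y}\ \inf\Big\{\|f\|_{L^2}:\ \sup_{c\in J}\big\|(u_c,\p_tu_c)|_{t=T}-Y(c)\big\|_{\cH}\leq\eps\Big\}.
\]

\begin{thm}\label{thm:cost}
There is $T_1>0$ with the following property. For every $T\geq T_1$ there is $C>1$ such that, for all small $\eps>0$,
\[
\exp\Big(\frac1{C\eps}\log\frac1\eps\Big)\leq\mathcal C_T(\eps)\leq\exp\Big(\frac C\eps\log\frac1\eps\Big).
\]
The lower bound holds for every $T>0$, even if $\omega=\Omega$.
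\end{thm}

The times $T_0$ and $T_1$ given by the proofs are not claimed to be optimal.

\begin{rem}\label{rem:exact}
Let $(e_j)$ be a real orthonormal basis of Dirichlet eigenfunctions, with $-\Delta e_j=\lambda_j^2e_j$ and $0<\lambda_1\leq\lambda_2\leq\cdots$. Suppose that $f$ drives a fixed datum $(u^0,u^1)$ exactly to rest in \eqref{eq:speed} for all $c\in J$. Then
\[
\int_0^Te^{-it\xi}(f\mathbf 1_\omega,e_j)\,dt=-(u^1,e_j)-i\xi(u^0,e_j)
\]
for $\xi\in\lambda_jJ$, hence for all real $\xi$. The left side tends to $0$ at infinity, so $u^0=u^1=0$.
\end{rem}

\section{Preliminaries on Moments}\label{sec:prelim}
In this section $(\mu,v)$ is a wave ensemble. For a polynomial $q$, we write
\[
w[q](t,x)=\int_Iq(\theta)\,v_\theta(t,x)\,d\mu(\theta).
\]

\subsection{Polynomial ensembles}
\begin{defi}
Let $0<\tau\leq\infty$ and let $U\subset\Omega$ be open and nonempty. The ensemble is \emph{polynomial} on $(-\tau,\tau)\times U$ if $\p_t^{2k}w[q]=0$ on this set for all $k\geq0$ and all $q$ of degree at most $k$.
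\end{defi}

It is enough to check this, for each $k$, for one polynomial of degree exactly $k$. The case $k=0$ says that the mean vanishes.

\begin{lem}\label{lem:poly}
Assume that $\rho_\theta=\rho_0+\theta\sigma$ in $U$, where $\sigma$ has no zero in $U$. If the mean vanishes on $(-\tau,\tau)\times U$, then the ensemble is polynomial there.
\end{lem}
\begin{proof}
Integrating \eqref{eq:adjoint} against $\theta^kd\mu$, we find in $U$
\[
(\rho_0\p_t^2-\Delta)\,w[\theta^k]+\sigma\,\p_t^2w[\theta^{k+1}]=0 .
\]
Apply $\p_t^{2k}$ and use induction on $k$.
\end{proof}

\begin{lem}\label{lem:infinite}
An ensemble which is polynomial on $\R\times U$ is trivial.
\end{lem}
\begin{proof}
For $x\in U$, each $w[q](\cdot,x)$ is a bounded polynomial. Hence $\int q\,\p_tv_\theta(t,x)\,d\mu=0$ for all $q$ and $t$. By the Weierstrass theorem, $\p_tv_\theta(t,x)=0$ for $\mu$-almost every $\theta$. Using a countable dense set of points $(t,x)$, we see that $\p_tv_\theta=0$ on $\R\times U$ for $\mu$-almost every $\theta$.

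Fix such a $\theta$. Write $v_\theta=\sum_\lambda e^{i\lambda t}\phi_\lambda$, where the real numbers $\lambda$ are distinct and nonzero, and $-\Delta\phi_\lambda=\lambda^2\rho_\theta\phi_\lambda$. Averaging $e^{-i\lambda t}\p_tv_\theta$ over long time intervals gives $\phi_\lambda=0$ in $U$. Elliptic unique continuation gives $\phi_\lambda=0$ in $\Omega$.
\end{proof}

\subsection{The system of Chebyshev moments}
For $k\in\Z$, let $\mathsf T_k$ be the polynomial of degree $|k|$ such that $\mathsf T_k(\cos\phi)=\cos k\phi$. Put $w_k=w[\mathsf T_k]$ and $\bw=(w_k)_{k\in\Z}$. Thus $w_0$ is the mean. Since $\rho$ is analytic in $\theta$, there is $r_0\in(0,1]$ such that
\begin{equation}\label{eq:fourier}
\rho_{\cos\phi}(x)=\sum_{j\in\Z}\widehat\rho_j(x)e^{ij\phi},\qquad\widehat\rho_j=\widehat\rho_{-j}\text{ real},\qquad\|\widehat\rho_j\|_{C^1(\overline\Omega)}\leq Ce^{-2r_0|j|}.
\end{equation}
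Let $Z$ be the shift $(Z\bw)_k=w_{k-1}$, and let $R(x)=\sum_j\widehat\rho_j(x)Z^j$. We have $\rho_\theta\mathsf T_k=\sum_j\widehat\rho_j\mathsf T_{k-j}$, so \eqref{eq:adjoint} yields
\begin{equation}\label{eq:moments}
R\,\p_t^2\bw-\Delta\bw=0 .
\end{equation}

Let $\ell^2_r$ be the space of sequences with norm $\|z\|_r^2=\sum_ke^{-2r|k|}|z_k|^2$. On $\ell_0^2$, the operator $R(x)$ is unitarily equivalent to multiplication by $\rho_{\cos\phi}(x)$. Conjugating it by the weight $e^{-r|k|}$ changes it by at most $\sum_j|\widehat\rho_j(x)|(e^{r|j|}-1)$ in norm. We can therefore fix $r\in(0,r_0]$ and $\kappa>0$, for the rest of the paper, so that $R(x)$ is uniformly bounded on $\ell^2_r$ and
\begin{equation}\label{eq:accretive}
\re\,(R(x)z,z)_r\geq\kappa\|z\|_r^2,\qquad x\in\overline\Omega,\quad z\in\ell^2_r.
\end{equation}
Set $X=L^2(\Omega;\ell^2_r)$ and $X_2=(H^2\cap H^1_0)(\Omega;\ell^2_r)$. Since $|\mathsf T_k|\leq1$ on $I$, the map $\bw:\R\to X_2$ is smooth and bounded together with all its derivatives.

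Put $\gamma=\cosh(r/2)\in(1,2)$, and consider the ellipse
\[
\cE_\tau=\{\tau\cos\zeta:\ |\im\zeta|<r/2\}=\{t\in\mathbb C:\ |t-\tau|+|t+\tau|<2\gamma\tau\}.
\]
It contains every point at distance less than $(\gamma-1)\tau$ from $[-\tau,\tau]$.

\begin{lem}\label{lem:ellipse}
If the ensemble is polynomial on $(-\tau,\tau)\times U$, then the restriction of $\bw$ to this set extends to a holomorphic map $\cE_\tau\to H^2(U;\ell^2_r)$.
\end{lem}
\begin{proof}
On $(-\tau,\tau)$, $w_k|_U$ agrees with an $H^2(U)$-valued polynomial $q_k$ of degree at most $2|k|$. These polynomials are bounded on $[-\tau,\tau]$, uniformly in $k$. Bernstein's inequality gives $\|q_k(\tau\cos\zeta)\|_{H^2(U)}\leq Ce^{2|k||\im\zeta|}$. Hence $\sum_ke^{-2r|k|}\|q_k\|^2_{H^2(U)}$ converges locally uniformly in $\cE_\tau$.
\end{proof}

The operator $R$ need not be self-adjoint on $\ell^2_r$, so we do not use an energy estimate for \eqref{eq:moments}. Uniqueness follows from \eqref{eq:accretive} alone.

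\begin{lem}\label{lem:unique}
Two solutions of \eqref{eq:moments} in $C^2((-\tau,\tau);X_2)$ which agree near $t=0$ are equal.
\end{lem}
\begin{proof}
Let $\bu$ be their difference and let $0<t_1<\tau$. For $n\geq1$, put $F_n=\int_0^{t_1}e^{n(t_1-t)}\bu(t)\,dt$. Two integrations by parts give
\[
(n^2R-\Delta)F_n=-R\big(\p_t\bu(t_1)+n\,\bu(t_1)\big).
\]
Take the real part of the scalar product with $F_n$ in $X$. By \eqref{eq:accretive}, $\kappa n^2\|F_n\|_X\leq C(1+n)$. Now a continuous Banach space valued function $g$ on $[0,t_1]$ is zero if the sequence $\int_0^{t_1}e^{ns}g(s)\,ds$ is bounded \cite[Chapter 4, Lemma 1.1]{Pazy}. Hence $\bu=0$ on $[0,t_1]$. Negative times are handled by reversing $t$.
\end{proof}

\section{Affine Families}\label{sec:affine}
\subsection{Uniqueness across non-characteristic surfaces}
We use the following case of the theorem of Tataru, H\"ormander and Robbiano--Zuily \cite{Tat,Hor,RZ}. See the remark on wave type and Schr\"odinger type operators in \cite[Section 1.2]{LL} for this formulation.

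\begin{thm}\label{thm:tataru}
Let $P$ be a second order differential operator on $\R^2_{t,y}\times\Omega$, with smooth real coefficients independent of $(t,y)$. Assume that its principal symbol $Q$ is definite on the covectors $\xi\cdot dx$. Let $\Phi$ be real and smooth near a point $m_0$, with $Q(m_0,d\Phi(m_0))\neq0$. If a smooth solution of $PW=0$ vanishes near $m_0$ on the side $\{\Phi<\Phi(m_0)\}$, then $m_0\notin\supp W$.
\end{thm}

No condition is imposed on the signature of $Q$ in the variables dual to $(t,y)$. This allows $\sigma$ to vanish or to change sign outside $\omega$.

\subsection{Proof of Theorem \ref{thm:affine}}
Choose $\tau$ with $\cL<\tau<T/2$, and let $(\mu,v)$ be a wave ensemble whose mean vanishes on $(-\tau,\tau)\times\omega$. By Lemma \ref{lem:poly}, it is polynomial there. By Proposition \ref{prop:duality}, we have to show that it is trivial.

\subsubsection{Step 1: Adding a variable}
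Put $p_\theta=\sqrt{(1-\theta)/2}\in[0,1]$, and define on $\R^2\times\Omega$
\[
W(t,y,x)=\frac12\int_I\big(v_\theta(t+p_\theta y,x)+v_\theta(t-p_\theta y,x)\big)\,d\mu(\theta).
\]
We have $\rho_\theta=\rho_1-2\sigma p_\theta^2$, where $\rho_1=\rho_0+\sigma$. Hence the smooth function $W$ solves
\begin{equation}\label{eq:lift}
\rho_1\,\p_t^2W-2\sigma\,\p_y^2W-\Delta W=0 .
\end{equation}
We claim that
\begin{equation}\label{eq:diamond}
W(t,y,x)=0\qquad\text{for }|t|+|y|<\tau,\quad x\in\omega .
\end{equation}
Fix $x\in\omega$ and expand in Legendre polynomials:
\[
v_\theta(t,x)=\sum_{n\geq0}A_n(\theta)L_n(t/\tau),\qquad|t|\leq\tau .
\]
The series converges uniformly in $(t,\theta)$, because the time derivatives of $v_\theta$ are uniformly bounded. If $\deg q\leq n/2$, then $w[q](\cdot,x)$ is a polynomial of degree less than $n$ on $(-\tau,\tau)$. It is orthogonal to $L_n(t/\tau)$, which means that $\int qA_n\,d\mu=0$.

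For fixed $(t,y)$, the sum
\[
L_n\Big(\frac{t+p_\theta y}\tau\Big)+L_n\Big(\frac{t-p_\theta y}\tau\Big)
\]
is an even polynomial in $p_\theta$ of degree at most $n$. It is thus a polynomial in $\theta$ of degree at most $n/2$. If $|t|+|y|<\tau$, we may insert the Legendre series in the definition of $W$, and every term has integral zero. This proves \eqref{eq:diamond}.

\subsubsection{Step 2: Propagation to the whole domain}
Let $\eps>0$ and $\Psi(t,y)=\sqrt{t^2+\eps^2}+\sqrt{y^2+\eps^2}$. For $x\in\Omega$, define
\[
h(x)=\min\Big(\tau,\ \inf\{\Psi(t,y):\ (t,y,x)\in\supp W\}\Big).
\]
Since $\Psi$ is proper, $h$ is lower semicontinuous. Moreover $0\leq h\leq\tau$, and $h=\tau$ on $\omega$ by \eqref{eq:diamond}. We claim that, for $\varphi$ real and smooth near $x_0$,
\begin{equation}\label{eq:subgradient}
h-\varphi\text{ has a local minimum at }x_0\quad\Longrightarrow\quad|\nabla\varphi(x_0)|^2\leq\overline\rho(x_0).
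\end{equation}
If $h(x_0)=\tau$, then $\varphi$ has a local maximum at $x_0$ and the claim is clear. Otherwise $h(x_0)=\Psi(t_0,y_0)$ for some $m_0=(t_0,y_0,x_0)\in\supp W$. The function $\Phi=\Psi(t,y)-\varphi(x)$ then satisfies $\Phi\geq\Phi(m_0)$ on $\supp W$ near $m_0$. By Theorem \ref{thm:tataru}, the symbol of \eqref{eq:lift} vanishes at $d\Phi(m_0)$. Since $|\p_t\Psi|\leq1$ and $|\p_y\Psi|\leq1$, we get at $m_0$
\[
|\nabla\varphi|^2=\rho_1(\p_t\Psi)^2-2\sigma(\p_y\Psi)^2\leq\rho_1+2\max(-\sigma,0)=\rho_0+|\sigma|=\overline\rho .
\]
This proves \eqref{eq:subgradient}.

Next we deduce that $h$ is $1$-Lipschitz for $\dist$. Take a Euclidean ball $B(x_1,4\delta)\Subset\Omega$, and a number $M$ larger than the supremum of $\overline\rho^{\,1/2}$ on this ball. Choose $g\in C^\infty([0,3\delta])$ with
\[
g(s)=Ms\ \text{ on }[0,2\delta],\qquad g'\geq M,\qquad g(3\delta)>\tau .
\]
For $x'\in B(x_1,\delta)$, the function $h(x)+g(|x-x'|)$ has a minimum on $\overline B(x',3\delta)$. The minimum is not on the boundary, because $0\leq h\leq\tau$. By \eqref{eq:subgradient}, it is not at an interior point other than $x'$. Therefore
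\[
h(x')\leq h(x)+M|x-x'|\qquad\text{for all }x,x'\in B(x_1,\delta).
\]
Summing along a finely subdivided path gives $|h(x)-h(x')|\leq\dist(x,x')$ in $\Omega$.

It follows that $h\geq\tau_0$ in $\Omega$, where $\tau_0=\tau-\cL>0$. Letting $\eps\to0$, we obtain $W=0$ for $|t|+|y|<\tau_0$ and all $x\in\Omega$. Since
\[
\p_y^{2k}W|_{y=0}=\p_t^{2k}\,w\big[2^{-k}(1-\theta)^k\big],
\]
the ensemble is polynomial on $(-\tau_0,\tau_0)\times\Omega$.

\subsubsection{Step 3: Enlarging the time interval}
Apply Lemma \ref{lem:ellipse} with $U=\Omega$, and let $\bq$ be the extension of $\bw$ to $\cE_{\tau_0}$. By the identity theorem, $\bq$ takes its values in $X_2$ and solves \eqref{eq:moments}. By Lemma \ref{lem:unique}, $\bw=\bq$ on $(-\gamma\tau_0,\gamma\tau_0)$. Since $\p_t^{2|k|}q_k=0$, the ensemble is polynomial on $(-\gamma\tau_0,\gamma\tau_0)\times\Omega$.

The factor $\gamma>1$ does not depend on $\tau_0$. By iteration, the ensemble is polynomial on $\R\times\Omega$, and Lemma \ref{lem:infinite} shows that it is trivial.

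\subsubsection{Step 4: Optimality of the time}
If $\sigma$ does not change sign, then $\overline\rho=\rho_\theta$ for $\theta=1$ or $\theta=-1$. If $T<2\cL$, some ball of $\Omega$ is at distance greater than $T/2$ from $\omega$. Take a nonzero solution of \eqref{eq:adjoint}, for this $\theta$, whose data at time $T/2$ are supported in that ball. By finite speed of propagation, it vanishes on $(0,T)\times\omega$. By \eqref{eq:green}, the states that this single equation reaches from rest are not dense in $\cH$. This completes the proof of Theorem \ref{thm:affine}.\qed

\section{Analytic Families}\label{sec:analytic}
\subsection{Propagation of analyticity in time}
Equation \eqref{eq:lift} is no longer available outside $B$. We replace Step 2 by an argument based on the following estimate, proved in Appendix \ref{app}.

\begin{prop}\label{prop:carleman}
There are $\eps_0,s_0,C_0>0$, depending only on $\Omega$ and $B$, with the following property. Let $\mathcal K$ be a separable Hilbert space and $s\geq s_0$. Let $V$ be a $C^1$ map from $\overline\Omega$ to the bounded operators on $\mathcal K$ such that, at every point,
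\begin{equation}\label{eq:almostnormal}
\|V\|+\|\nabla V\|\leq\eps_0s^2,\qquad\|[V^*,V]\|\leq\eps_0s^3 .
\end{equation}
Then every $u\in(H^2\cap H^1_0)(\Omega;\mathcal K)$ satisfies
\[
\|u\|_{L^2(\Omega;\mathcal K)}\leq e^{C_0s}\Big(\|(-\Delta+V)u\|_{L^2(\Omega;\mathcal K)}+\|u\|_{L^2(B;\mathcal K)}\Big).
\]
\end{prop}

We write $\D(t_0,a)$ for the open complex disc of centre $t_0$ and radius $a$.

\begin{prop}\label{prop:discs}
There is $a>0$, depending only on $\Omega$, $B$ and $\rho$, with the following property. Let $t_0\in\mathbb C$, and assume that:
\begin{enumerate}
\item $\bu$ is an $X_2$-valued holomorphic solution of \eqref{eq:moments} near $\overline\D(t_0,a)$,
\item $\bu|_B$ extends holomorphically near $\overline\D(t_0,6a)$, with values in $L^2(B;\ell^2_r)$.
\end{enumerate}
Then $\bu$ extends to an $X_2$-valued holomorphic solution on $\D(t_0,3a)$.
\end{prop}
\begin{proof}
Let $N$ be a large integer and put $s=N/(4C_0+4)$. The radius $a\geq1$ is fixed below. The constants $C$ do not depend on $N$, $a$, $t_0$ or $\bu$.

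\emph{A weight on the index of the moment.} Let $m$ be the diagonal operator with entries $m_k=\exp(-r\sqrt{k^2+s^2})$. Then
\begin{equation}\label{eq:weight}
e^{-rs}e^{-r|k|}\leq m_k\leq e^{-r|k|}.
\end{equation}
On $\ell^2(\Z)$ we consider
\[
R_m(x)=mR(x)m^{-1}=\sum_j\widehat\rho_j(x)D_jZ^j,\qquad D_j=\operatorname{diag}(m_k/m_{k-j})_{k\in\Z}.
\]
The first and second derivatives of $k\mapsto\sqrt{k^2+s^2}$ are bounded by $1$ and $1/s$. Hence
\[
\|D_j\|\leq e^{r|j|},\qquad\|[D_j,Z^l]\|\leq r|j||l|\,e^{r|j|}/s .
\]
The $D_j$ are self-adjoint and commute with each other, so
\[
\big\|[D_jZ^j,(D_lZ^l)^*]\big\|\leq2r|j||l|\,e^{r(|j|+|l|)}/s .
\]
Together with \eqref{eq:fourier}, this gives
\begin{equation}\label{eq:Rm}
\|R_m\|+\|\nabla R_m\|\leq C,\qquad\|[R_m^*,R_m]\|\leq C/s .
\end{equation}

\emph{A weight on the order of the derivative.} For $n\geq0$ put $\beta_n=(3aN)^n/(n!)^2$. Define
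\[
\alpha_n=\frac{\beta_n}{\beta_{n+2}}=\frac{(n+1)^2(n+2)^2}{(3aN)^2}\quad(0\leq n\leq9N),\qquad\alpha_n=\alpha_{9N}\quad(n>9N),
\]
and $\alpha_{-1}=\alpha_{-2}=0$. Let $S$ act on $\ell^2(\N)$ by $(Sz)_n=\alpha_nz_{n+2}$. Then $SS^*=\operatorname{diag}(\alpha_n^2)$ and $S^*S=\operatorname{diag}(\alpha_{n-2}^2)$. Therefore
\begin{equation}\label{eq:S}
\|S\|\leq CN^2a^{-2},\qquad\|[S^*,S]\|\leq CN^3a^{-4}.
\end{equation}
Let $V(x)=R_m(x)\otimes S$, acting on $\mathcal K=\ell^2(\Z)\otimes\ell^2(\N)$. We have
\[
[V^*,V]=[R_m^*,R_m]\otimes S^*S+R_mR_m^*\otimes[S^*,S].
\]
By \eqref{eq:Rm} and \eqref{eq:S}, $\|V\|+\|\nabla V\|\leq Cs^2a^{-2}$ and $\|[V^*,V]\|\leq Cs^3a^{-4}$. We now fix $a$ so large that \eqref{eq:almostnormal} holds for every $N$.

\emph{Estimate of the Taylor coefficients.} Let $\bd_n=\p_t^n\bu(t_0)$, so that $\Delta\bd_n=R\,\bd_{n+2}$. By the Cauchy inequalities, there is $M>0$ such that
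\[
\|\bd_n\|_X\leq M\,n!\,a^{-n},\qquad\|\bd_n\|_{L^2(B;\ell^2_r)}\leq M\,n!\,(6a)^{-n}.
\]
Define a $\mathcal K$-valued function $u=(u_n)_{n\geq0}$ by $u_n=\beta_nm\,\bd_n$ for $n<9N$, and $u_n=0$ for $n\geq9N$. By \eqref{eq:weight},
\[
\|u\|_{L^2(B;\mathcal K)}\leq M\sum_{n\geq0}\frac{(N/2)^n}{n!}=Me^{N/2}.
\]
The $n$-th component of $(-\Delta+V)u$ vanishes unless $n=9N-2$ or $n=9N-1$. In these two cases it equals $-\alpha_n\beta_{n+2}R_mm\,\bd_{n+2}$. For $n\geq9N$,
\[
\beta_n\|\bd_n\|_X\leq M\frac{(3N)^n}{n!}\leq M\Big(\frac{3eN}n\Big)^n\leq M .
\]
Hence $\|(-\Delta+V)u\|\leq CMN^2$. We apply Proposition \ref{prop:carleman} and keep only the component $n=N$. Since $(r+C_0)s\leq N/4$, \eqref{eq:weight} gives $\beta_N\|\bd_N\|_X\leq CMe^{3N/4}$. By Stirling's formula,
\[
\frac{\|\bd_N\|_X}{N!}\leq CM\,\frac{e^{3N/4}N!}{N^N}\,(3a)^{-N}\leq CM(3a)^{-N}
\]
for all large $N$. The Taylor series of $\bu$ thus converges in $X$ on $\D(t_0,3a)$. It also converges in $X_2$, because $\|\bd_n\|_{X_2}\leq C\|\bd_{n+2}\|_X$ by elliptic regularity.
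\end{proof}

\subsection{Proof of Theorem \ref{thm:analytic}}
Let $a$ be given by Proposition \ref{prop:discs}, and put $T_0=16a/(\gamma-1)$. We prove the following assertion.
\begin{quote}
If $\tau>T_0/2$ and the mean of a wave ensemble vanishes on $(-\tau,\tau)\times B$, then it vanishes on $(-\tau-3a,\tau+3a)\times B$.
\end{quote}
By iteration, the mean then vanishes on $\R\times B$. The theorem follows from Lemmas \ref{lem:poly} and \ref{lem:infinite} and Proposition \ref{prop:duality}.

By Lemmas \ref{lem:poly} and \ref{lem:ellipse}, the restriction of $\bw$ to $(-\tau,\tau)\times B$ has a holomorphic extension $\bq$ to $\cE_\tau$, and $q_0=0$. By the choice of $T_0$, the ellipse $\cE_\tau$ contains the $8a$-neighbourhood of $[-\tau,\tau]$, and $8a<\tau$.

\subsubsection{Step 1: Analyticity near the origin}
Let $\chi_+\in C^\infty(\R)$ equal $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, and put $\chi_-=1-\chi_+$. For $\pm\im t\geq0$, define
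\[
G_\pm(t)=\frac1{2\pi}\int_\R e^{it\xi}\frac{\chi_\pm(\xi)}{1+\xi^2}\,d\xi,\qquad
\bw_\pm(t)=\int_\R G_\pm(t-t')\,(\bw-\p_t^2\bw)(t')\,dt' .
\]
Two integrations by parts give $|G_\pm(t)|\leq Ce^{|\im t|}(1+|t|)^{-2}$. Hence $\bw_\pm$ is continuous on its closed half-plane with values in $X_2$, and it is a holomorphic solution of \eqref{eq:moments} in the interior. On the real axis, $\bw=\bw_++\bw_-$.

Consider on $\D(0,8a)$ the function equal to $\bw_+|_B$ for $\im t\geq0$, and to $\bq-\bw_-|_B$ for $\im t\leq0$. It is continuous, hence holomorphic by Morera's theorem. We may therefore apply Proposition \ref{prop:discs} to $\bw_+$ at $t_0=3ia/2$. Thus $\bw_+$ extends to $\D(3ia/2,3a)$, which contains $\overline\D(0,a)$. The same argument applies to $\bw_-$ at $-3ia/2$. Adding the two extensions, we get a holomorphic solution $\widetilde\bw$ near $\overline\D(0,a)$ which equals $\bw$ on $[-a,a]$.

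\subsubsection{Step 2: Continuation along the real axis}
By the identity theorem, $\widetilde\bw|_B=\bq$. For every $t_0\in[-\tau,\tau]$, the map $\bq$ is holomorphic near $\overline\D(t_0,6a)$. We apply Proposition \ref{prop:discs} repeatedly, moving the centre from $0$ to $\pm\tau$ by steps of length at most $a$. Each extension restricts to $\bq$ on $B$, and its domain contains the next closed disc of radius $a$.

In this way $\widetilde\bw$ is continued as an analytic solution of \eqref{eq:moments} on $(-\tau-3a,\tau+3a)$. By Lemma \ref{lem:unique}, $\bw=\widetilde\bw$ on this interval. In particular $w_0|_B=q_0=0$ there. This proves the assertion, and Theorem \ref{thm:analytic}.\qed

\subsection{A counterexample}
Monotonicity and analyticity in $\theta$ do not suffice by themselves. As in the counterexample of Niu \cite[Section 5.1]{Niu}, we first prescribe an eigenfunction and then define the coefficient from it.

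\begin{prop}\label{prop:counter}
Let $\Omega=(-\pi/2,\pi/2)$. There are an interval $\omega$ and a smooth family $\rho_\theta>0$, quadratic in $\theta$ and with $\p_\theta\rho>0$ on $\overline\Omega\times I$, such that \eqref{eq:system} is not uniformly ensemble controllable in any time.
\end{prop}
\begin{proof}
The function $e(x)=\frac23\cos x+\frac13\cos5x-\cos3x$ is even, and $e(0)=e''(0)=0$. Hence $e(x)=O(x^4)$. Let $\chi\in C_0^\infty(-2,2)$ be real and equal to $1$ on $[-1,1]$. For small $\delta>0$, put
\[
\phi(x)=\cos3x+\chi(x/\delta)\,e(x).
\]
Then $\phi\geq1/2$ on $[-2\delta,2\delta]$. The function $\phi''+9\phi$ is supported in this interval and is $O(\delta^2)$. Thus $-\phi''=(9+g)\phi$, where $g$ is smooth, supported in $[-2\delta,2\delta]$, and $O(\delta^2)$. Set
\[
\rho_\theta(x)=(3+2\theta)^2+(1-\theta^2)g(x),\qquad\omega=(-\delta,\delta).
\]
For small $\delta$, both $\rho$ and $\p_\theta\rho$ are positive. We have $\rho_{-1}=1$, $\rho_0=9+g$ and $\rho_1=25$. The functions
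\[
v_{-1}=\tfrac23\cos t\cos x,\qquad v_0=-\phi(x)\cos t,\qquad v_1=\tfrac13\cos t\cos5x
\]
solve \eqref{eq:adjoint}, and their sum vanishes on $\R\times\omega$. Consequently
\[
\sum_{\theta\in\{-1,0,1\}}\frac1{b(\theta)}\int_\Omega\rho_\theta\,(v_\theta\,\p_tu_\theta-u_\theta\,\p_tv_\theta)\,dx
\]
is constant in time for every control. The states reached from rest therefore lie in a closed hyperplane of $C(I;\cH)$.
\end{proof}

\begin{rem}
By Remark \ref{rem:reparam}, the same family is uniformly ensemble controllable in large time from any open set which meets $\{|x|>2\delta\}$.
\end{rem}

\section{Constant Coefficient Case}\label{sec:cost}
We prove Theorem \ref{thm:cost}. The eigenfunctions $e_j$ and frequencies $\lambda_j$ are those of Remark \ref{rem:exact}.

\subsection{The lower bound}
Let $\ell=c_+-c_-$. There is $\eta>0$ such that, for all $n\geq1$, the target
\[
Y(c)=\Big(0,\ \frac{2\eta}n\cos\Big(\frac{n\pi(c-c_-)}\ell\Big)e_1\Big)
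\]
belongs to $\mathcal Y$. Take $n=\lfloor\eta/\eps\rfloor$, and assume that $f$ reaches $Y$ with accuracy $\eps$. The function
\[
F(c)=\re\,(\p_tu_c(T),e_1)=\int_0^T\cos\big(c\lambda_1(T-t)\big)\re\,(f\mathbf 1_\omega,e_1)\,dt
\]
satisfies $(-1)^kF(c_-+k\ell/n)\geq\eps$ for $0\leq k\leq n$. Its $n$-th difference at these points has modulus at least $2^n\eps$. Therefore
\[
2^n\eps\leq\Big(\frac\ell n\Big)^n\sup_J|F^{(n)}|\leq\Big(\frac{\ell\lambda_1T}n\Big)^n\sqrt T\,\|f\|_{L^2}.
\]
This gives $\log\|f\|_{L^2}\geq n\log n-Cn$, which is the lower bound.

\subsection{The upper bound}
Let $\Lambda=\sqrt{-\Delta}$, and let $\Pi_M$ be the spectral projector on $\{\Lambda\leq M\}$. We use the spectral inequality \cite{LR,LeZ}: there is $C_1=C_1(\Omega,\omega)$ such that
\[
\|\Pi_Mu\|_{L^2(\Omega)}\leq e^{C_1M}\|\Pi_Mu\|_{L^2(\omega)},\qquad M\geq1 .
\]
By duality, for each $\lambda_j\leq M$ there is $\psi_j\in L^2(\Omega)$, vanishing outside $\omega$, with
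\begin{equation}\label{eq:psi}
\Pi_M\psi_j=e_j,\qquad\|\psi_j\|_{L^2}\leq e^{C_1M}.
\end{equation}
Put $T_1=2e^{C_1+4}/c_-$. Let $T=2\tau\geq T_1$, and translate the time interval to $(-\tau,\tau)$. Let $N$ be a large integer and $M=\lceil N\log N\rceil$. The constants $C$ below may depend on $T$, but not on $N$ or on the target $Y=(Y^0,Y^1)\in\mathcal Y$.

\subsubsection{Step 1: Polynomial approximation of the target}
For real $c$ with $|c|\in J$, the function $z=\p_tu_{|c|}+ic\Lambda u_{|c|}$ solves $\p_tz=ic\Lambda z+f\mathbf 1_\omega$. Hence the final error is at most $C\sup_{|c|\in J}\|F_f(c)-G(c)\|_{L^2}$, where
\[
F_f(c)=\int_{-\tau}^\tau e^{-ict\Lambda}\big(f(t)\mathbf 1_\omega\big)\,dt,\qquad G(c)=e^{-ic\tau\Lambda}\big(Y^1(|c|)+ic\Lambda Y^0(|c|)\big).
\]
Extend $G$ affinely across $[-c_-,c_-]$. On $[-c_+,c_+]$, it is bounded in $H^1_0$ and Lipschitz in $L^2$, uniformly in $Y$. In particular $\|G-\Pi_NG\|_{L^2}\leq C/N$. Jackson's theorem, whose proof by convolution holds for vector valued functions, applies to $\Pi_NG$. It gives polynomials $p_j$ of degree at most $N$ such that
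\begin{equation}\label{eq:jackson}
\Big\|G(c)-\sum_{\lambda_j\leq N}p_j(c)e_j\Big\|_{L^2}\leq\frac CN,\qquad|c|\leq c_+ .
\end{equation}
The $p_j$ are uniformly bounded on $[-c_+,c_+]$. By Bernstein's inequality, $|p_j(\xi/\lambda_j)|\leq C^N(1+|\xi|)^N$ for all real $\xi$.

\subsubsection{Step 2: Construction of the control}
Let
\[
K(\xi)=\Big(\frac{\sin(\tau\xi/M)}{\tau\xi/M}\Big)^M .
\]
On the complex disc $|\xi|\leq4c_+N$, we have $|1/K|\leq e^{CN^2/M}\leq2^N$ for large $N$. Let $q$ be the Taylor polynomial of degree $N$ of $1/K$ at $0$. The Cauchy inequalities, and the bound $|K|\leq1$ on $\R$, give
\begin{equation}\label{eq:q}
|qK-1|\leq2^{-N}\ \text{ on }[-c_+N,c_+N],\qquad|q(\xi)|\leq C^N(1+|\xi|)^N\ \text{ on }\R .
\end{equation}
For $\lambda_j\leq N$, define $g_j$ by its Fourier transform $\widehat g_j(\xi)=p_j(\xi/\lambda_j)\,q(\xi)K(\xi)$. This is an entire function of exponential type at most $\tau$, and on $\R$
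\[
|\widehat g_j(\xi)|\leq C^N(1+|\xi|)^{2N}\min\Big(1,\Big(\frac M{\tau|\xi|}\Big)^M\Big).
\]
By the Paley--Wiener theorem, $g_j\in L^2(\R)$ is supported in $[-\tau,\tau]$. Since $C^NM^{2N+1}=e^{(2+o(1))M}$, we have for large $N$
\begin{equation}\label{eq:g}
\|g_j\|_{L^2}\leq e^{3M},\qquad\sup_{|\xi|\geq c_-M}|\widehat g_j(\xi)|\leq e^{3M}(c_-\tau)^{-M}\leq e^{-(C_1+1)M}.
\end{equation}

Take $f(t,x)=\sum_{\lambda_j\leq N}g_j(t)\psi_j(x)$. By Weyl's law the sum has $O(N^d)$ terms, so $\|f\|_{L^2}\leq e^{CM}$. By \eqref{eq:psi},
\[
F_f(c)=\sum_{\lambda_j\leq N}p_j(c)\,(qK)(c\lambda_j)\,e_j+\sum_{\lambda_j\leq N}\widehat g_j(c\Lambda)(1-\Pi_M)\psi_j .
\]
For $|c|\in J$, the first sum is within $C/N$ of $G(c)$, by \eqref{eq:jackson} and \eqref{eq:q}. The second is $O(N^de^{-M})$, by \eqref{eq:psi} and \eqref{eq:g}. We have thus reached the accuracy $C/N$ with a control of norm at most $e^{CN\log N}$. Choosing $N=\lceil C/\eps\rceil$ proves Theorem \ref{thm:cost}.\qed

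\appendix
\section{Proof of Proposition \ref{prop:carleman}}\label{app}
We follow the computation of Fursikov and Imanuvilov \cite{FI}, and keep track of the terms which involve $V$. By the construction in \cite[Lemma 1.1]{FI}, there is $\psi\in C^\infty(\overline\Omega)$ with $\psi>0$ in $\Omega$, $\psi=0$ on $\p\Omega$, and $\nabla\psi\neq0$ on $\overline\Omega\setminus B$. Put $\varphi=e^{\lambda\psi}$ and $h=\lambda^{3/2}\varphi$. The outer normal derivative satisfies $\p_\nu\varphi\leq0$, and the Hessian is $\varphi''=\varphi\,(\lambda^2\nabla\psi\otimes\nabla\psi+\lambda\psi'')$. We fix $\lambda$ so large that, for some $c>0$,
\begin{equation}\label{eq:convex}
\varphi''+h\,\mathrm{Id}\geq c\ \text{ on }\overline\Omega,\qquad\varphi''(\nabla\varphi,\nabla\varphi)-h|\nabla\varphi|^2\geq c\ \text{ on }\overline\Omega\setminus B .
\end{equation}
Norms and scalar products are those of $L^2(\Omega;\mathcal K)$. All constants below depend only on $\Omega$ and $B$.

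Let $v=e^{s\varphi}u$ and $E=s\|\nabla v\|^2+s^3\|v\|^2$. Note that $s^2\|v\|\|\nabla v\|\leq E$. Write $V=V_1+V_2$, with $V_1$ self-adjoint and $V_2$ skew-adjoint. Then
\[
e^{s\varphi}(-\Delta+V)u=(P_1+V_1)v+(P_2+V_2)v,
\]
where $P_1=-\Delta-s^2|\nabla\varphi|^2$ and $P_2=s(2\nabla\varphi\cdot\nabla+\Delta\varphi)$. Since $v=0$ on $\p\Omega$, integration by parts gives
\begin{align*}
2\re\,(P_1v,P_2v)={}&4s\int_\Omega\varphi''(\nabla v,\nabla v)+4s^3\int_\Omega\varphi''(\nabla\varphi,\nabla\varphi)|v|^2\\
&-2s\int_{\p\Omega}\p_\nu\varphi\,|\p_\nu v|^2+O(E/s),\\
4s\re\,(P_1v,hv)={}&4s\int_\Omega h|\nabla v|^2-4s^3\int_\Omega h|\nabla\varphi|^2|v|^2+O(E/s).
\end{align*}
Here $\varphi''(\nabla v,\nabla v)=\sum_{i,j}\p_i\p_j\varphi\,(\p_iv,\p_jv)_{\mathcal K}$. We add these identities and use \eqref{eq:convex}. For large $s$,
\begin{equation}\label{eq:A1}
cE\leq2\re\,(P_1v,P_2v)+4s\re\,(P_1v,hv)+Cs^3\|v\|^2_{L^2(B;\mathcal K)}.
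\end{equation}

The cross terms which contain $V$ are
\begin{align*}
2\re\,(V_1v,P_2v)&=-2s\,\big((\nabla\varphi\cdot\nabla V_1)v,v\big),\\
2\re\,(P_1v,V_2v)&=2\re\sum_j\big(\p_jv,(\p_jV_2)v\big),\\
2\re\,(V_1v,V_2v)&=\tfrac12\big([V^*,V]v,v\big).
\end{align*}
By \eqref{eq:almostnormal}, each of them is $O(\eps_0E)$. Expanding the square, we obtain
\begin{equation}\label{eq:A2}
\|(P_1+V_1)v\|^2+2\re\,(P_1v,P_2v)\leq\|e^{s\varphi}(-\Delta+V)u\|^2+C\eps_0E .
\end{equation}
Writing $P_1=(P_1+V_1)-V_1$, we also have
\begin{equation}\label{eq:A3}
4s\re\,(P_1v,hv)\leq\|(P_1+V_1)v\|^2+C(s^{-1}+\eps_0)E .
\end{equation}
For $\eps_0$ small and $s_0$ large, \eqref{eq:A1}, \eqref{eq:A2} and \eqref{eq:A3} give
\[
s^3\|e^{s\varphi}u\|^2\leq E\leq C\|e^{s\varphi}(-\Delta+V)u\|^2+Cs^3\|e^{s\varphi}u\|^2_{L^2(B;\mathcal K)}.
\]
Since $\varphi$ is bounded, the proposition follows.\qed

\begin{thebibliography}{99}
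\bibitem{AC} M. Abdelli and C. Castro. Numerical approximation of the averaged controllability for the wave equation with unknown velocity of propagation. \emph{ESAIM Control Optim. Calc. Var.}, 27, article 64, 2021.

\bibitem{DL} B. Danhane and J. Loh\'eac. Ensemble controllability of parabolic type equations. \emph{Systems Control Lett.}, 2024.

\bibitem{DS} G. Dirr and M. Sch\"onlein. Uniform and $L^q$-ensemble reachability of parameter-dependent linear systems. \emph{J. Differential Equations}, 283:216--262, 2021.

\bibitem{Dys} F. J. Dyson. Integral representations of causal commutators. \emph{Phys. Rev.}, 110:1460--1464, 1958.

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov. \emph{Controllability of Evolution Equations}. Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{HS} U. Helmke and M. Sch\"onlein. Uniform ensemble controllability for one-parameter families of time-invariant linear systems. \emph{Systems Control Lett.}, 71:69--77, 2014.

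\bibitem{Hor} L. H\"ormander. On the uniqueness of the Cauchy problem under partial analyticity assumptions. In \emph{Geometrical Optics and Related Topics}, pages 179--219. Birkh\"auser, 1997.

\bibitem{LL} C. Laurent and M. L\'eautaud. Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves. \emph{J. Eur. Math. Soc.}, 21:957--1069, 2019. arXiv:1506.04254.

\bibitem{Laz} M. Lazar. Stability of observations of partial differential equations under uncertain perturbations. arXiv:1502.00663.

\bibitem{LaL} M. Lazar and J. Loh\'eac. Control of parameter dependent systems. In \emph{Handbook of Numerical Analysis}, volume 23. Elsevier, 2022. hal-03035494.

\bibitem{LaZ} M. Lazar and E. Zuazua. Averaged control and observation of parameter-depending wave equations. \emph{C. R. Math. Acad. Sci. Paris}, 352:497--502, 2014.

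\bibitem{LR} G. Lebeau and L. Robbiano. Contr\^ole exact de l'\'equation de la chaleur. \emph{Comm. Partial Differential Equations}, 20:335--356, 1995.

\bibitem{LeZ} G. Lebeau and E. Zuazua. Null-controllability of a system of linear thermoelasticity. \emph{Arch. Rational Mech. Anal.}, 141:297--329, 1998.

\bibitem{LK} J.-S. Li and N. Khaneja. Ensemble control of Bloch equations. \emph{IEEE Trans. Automat. Control}, 54:528--536, 2009.

\bibitem{Lions} J.-L. Lions. \emph{Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes distribu\'es. Tome 1}. Masson, 1988.

\bibitem{LoZ} J. Loh\'eac and E. Zuazua. Averaged controllability of parameter dependent conservative semigroups. \emph{J. Differential Equations}, 262:1540--1574, 2017.

\bibitem{Niu} J. Niu. Simultaneous control of wave systems. arXiv:2002.08060.

\bibitem{Pazy} A. Pazy. \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}. Springer, 1983.

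\bibitem{RZ} L. Robbiano and C. Zuily. Uniqueness in the Cauchy problem for operators with partially holomorphic coefficients. \emph{Invent. Math.}, 131:493--539, 1998.

\bibitem{Tat} D. Tataru. Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem. \emph{Comm. Partial Differential Equations}, 20:855--884, 1995.

\bibitem{Teb} L. Tebou. Simultaneous observability and stabilization of some uncoupled wave equations. \emph{C. R. Math. Acad. Sci. Paris}, 350:57--62, 2012.

\bibitem{TW} M. Tucsnak and G. Weiss. Simultaneous exact controllability and some applications. \emph{SIAM J. Control Optim.}, 38:1408--1427, 2000.

\bibitem{ZA} S. Zeng and F. Allg\"ower. A moment-based approach to ensemble controllability of linear systems. \emph{Systems Control Lett.}, 98:49--56, 2016.

\bibitem{Zua} E. Zuazua. Averaged control. \emph{Automatica}, 50:3077--3087, 2014.
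\end{thebibliography}

\end{document}
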